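\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Conservative Extensions of Time Dispersive Systems:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear systems with retarded and instantaneous friction. We give a
short proof of the theorem of Figotin and Schenker that (i) such a system has a
conservative extension exactly when it satisfies the power dissipation
condition; (ii) the minimal extension is unique. Hidden states are realized as
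functions of time, and the coupling, bounded or not, as evaluation at zero.
Every part of the theorem then follows from one duality identity. We illustrate
the construction with the damped oscillator and with exponential memory.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Figotin and Schenker
\cite{FS} which tells when a linear system with memory is part of a larger
system that conserves energy. The setting is as follows. The state $v(t)$ lies
in a complex Hilbert space $H_0$ and obeys
\begin{equation}\label{open}
m\partial_t v(t)=-\ii Av(t)-\alpha_\infty v(t)
-\int_0^\infty\alpha(\tau)v(t-\tau)\,d\tau+f(t).
\end{equation}
Here $m$ is a positive mass operator, $A$ is self-adjoint, and $f$ is an
external force. The \emph{instantaneous friction} $\alpha_\infty\ge0$ is a
bounded operator. The \emph{retarded friction} $\alpha(t)$, $t\ge0$, is a
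strongly continuous family of bounded operators.

One would like to attribute both friction terms to a hidden variable $w$ in a
second Hilbert space $H_1$, with a self-adjoint generator $\Omega$ and a
coupling $\Gamma$:
\begin{equation}\label{closed}
m\partial_tv=-\ii Av-\ii\Gamma w+f,\qquad
\partial_tw=-\ii\Gamma^\dagger v-\ii\Omega w .
\end{equation}
For bounded $\Gamma$, eliminating $w$ gives \eqref{open} with $\alpha_\infty=0$
and $\alpha(t)=\Gamma e^{-\ii t\Omega}\Gamma^\dagger$. The problem is therefore
to write the two-sided kernel
\begin{equation}\label{ae}
a_e(t)=2\alpha_\infty\delta(t)+\alpha_e(t),\qquad
\alpha_e(t)=\begin{cases}\alpha(t),&t>0,\\
\operatorname{Re}\alpha(0),&t=0,\\
\alpha(-t)^\dagger,&t<0,\end{cases}
\end{equation}
in the form $\Gamma e^{-\ii t\Omega}\Gamma^\dagger$. If $\alpha_\infty\ne0$,
then $\Gamma$ must be unbounded and this product has to be regularized.

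The energy lost to friction along a trajectory $v$ is $\frac12Q(v,v)$, where
\begin{equation}\label{Q}
Q(\psi,\phi)=\int\big(\psi(t),(a_e*\phi)(t)\big)\,dt .
\end{equation}
The \emph{power dissipation condition} says that this loss is never negative:
\begin{equation}\label{pdc}
Q(\phi,\phi)\ge0\quad\text{for all }\phi\in C_c(\R;H_0).
\end{equation}
The main theorem of \cite{FS} (Theorems 3.2 and 3.6, combined there in Theorem
7.1) states that \emph{$a_e$ has the required form if and only if \eqref{pdc}
holds, that the minimal hidden system is unique, and that $\Gamma$ is bounded if
and only if $\alpha_\infty=0$.}

We know of two proofs that include instantaneous friction, and both go back to
\cite{FS}. One works with the Laplace transform and rests on the
Herglotz--Nevanlinna representation and Naimark's dilation theorem; see also the
survey \cite{OL}. The other completes a space of trajectories with respect to
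$Q$ and seeks $\Gamma^\dagger v$ as the class of $v\delta$. That class need not
exist, so $\delta$ is replaced by a Green's function. The resulting operator,
its adjoint and its correlation function are computed by convolutions, and the
smoothing is then undone by a differential operator. Uniqueness takes a separate
calculation with Fourier transforms.

We start instead from $\Gamma$. A hidden state $w$ is seen only through its
\emph{signal} $\Gamma e^{-\ii t\Omega}w$, which is, up to the factor $-\ii$, the
force it exerts when left to itself. Our proof rests on the identity
\begin{equation}\label{idea}
\langle J\phi,w\rangle=\int\big(\phi(t),\Gamma e^{-\ii t\Omega}w\big)\,dt .
\end{equation}
Given a hidden system, \eqref{idea} defines a map $J$ on test functions, and the
system reproduces $a_e$ exactly when $\|J\phi\|^2=Q(\phi,\phi)$. This yields
necessity, uniqueness and the criterion for boundedness. Given $Q$ instead, we
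take for $J$ the map into the completion, and then \eqref{idea} defines the
signal. The coupling is its value at $t=0$. No Green's function and no transform
of the kernel is needed, and the construction is the same whether or not
$\alpha_\infty$ vanishes. The kernel is estimated only on bounded intervals, so
the assumption $\sup_t\|\alpha(t)\|<\infty$ used in \cite{FS} can also be dropped.

The ingredients have a long history. Completing with respect to a positive
definite kernel is the method of Naimark and Sz.-Nagy (see \cite[Section
8.3]{vN}); this step and the use of Stone's theorem are shared with \cite{FS}.
For a continuous kernel our space is the usual reproducing kernel space
\cite[Appendix C]{NO}, and we claim no new construction in that case. Its
version for distributions is due to Schwartz \cite{Sch}; see \cite{JT} for
scalar kernels on the line. Recovering an unbounded observation operator from
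its output signals is an idea from systems theory, due to Salamon \cite{Sal} and
Weiss \cite{We}. Using the future force as a state variable is familiar for
Volterra equations \cite[Section VI.7]{EN}, \cite{FGP}. Our contribution is to
combine these ideas so that the whole theorem, including the regularized
product, reduces to \eqref{idea}.

In Section 2 we establish \eqref{idea} for an arbitrary hidden system. Section 3
states the main theorem, together with a supplement on the meaning of
\eqref{closed} for unbounded $\Gamma$. Section 4 summarizes the construction,
and Section 5 gives two examples. The proofs of the results of Section 3 are in
Section 6. The complete proof of the main theorem consists of Sections
\ref{s:dual} and \ref{s:main}.

\section{Describing hidden states by their signals}

In this section we define the regularized product and express it through $J$.
Scalar products are written $(\cdot,\cdot)$ in $H_0$ and
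$\langle\cdot,\cdot\rangle$ in $H_1$, and are linear in the second argument. No
space is assumed separable. We put $\T=C_c^\infty(\R;H_0)$ and write $L^2_c$ for
the compactly supported functions in $L^2(\R;H_0)$.

\subsection{Kernels and triplets}

\begin{condition}[friction kernel]\label{c:kernel}
We have $a_e=2\alpha_\infty\delta+\alpha_e$, where $\alpha_\infty\ge0$ is bounded
and $\alpha_e:\R\to\mathcal B(H_0)$ is strongly measurable and locally bounded
in norm.
\end{condition}

This covers every strongly continuous $\alpha_e$, and also the kernel
\eqref{ae}. Indeed, local boundedness follows from the uniform boundedness
principle, and the weakly continuous function $\alpha^\dagger$ is strongly
measurable by Pettis' theorem. The Cauchy--Schwarz inequality gives, for
$\psi,\phi\in L^2_c$ supported in one interval of length $\ell$,
\begin{equation}\label{local}
|Q(\psi,\phi)|\le c_\ell^2\,\|\psi\|_{L^2}\|\phi\|_{L^2},\qquad
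c_\ell^2=2\|\alpha_\infty\|+\ell\sup_{|t|\le\ell}\|\alpha_e(t)\| .
\end{equation}

A \emph{triplet} $\{H_1,\Omega,\Gamma\}$ consists of a Hilbert space, a
self-adjoint operator in it, and a linear map $\Gamma:\D(\Omega)\to H_0$ that is
bounded in the graph norm of $\Omega$. We write
\[
U_t=e^{-\ii t\Omega},\qquad \Phi_R=(I+\Omega^2/R^2)^{-1/2},\quad R>0 .
\]
The operator $\Gamma\Phi_R$ is bounded, and
$(\Gamma\Phi_R^2)^\dagger=\Phi_R(\Gamma\Phi_R)^\dagger$ has its range in
$\D(\Omega)$. The regularized product
\begin{equation}\label{aR}
a_R(t)=\Gamma U_t(\Gamma\Phi_R^2)^\dagger=(\Gamma\Phi_R)U_t(\Gamma\Phi_R)^\dagger
\end{equation}
is thus well defined, and $a_R(t)^\dagger=a_R(-t)$. The following notions are
those of \cite{FS}.

\begin{definition}
A triplet \emph{represents} $a_e$ if $a_R\to a_e$ as distributions, that is,
\begin{equation}\label{rep}
\lim_{R\to\infty}(a_R*\phi)(0)=(a_e*\phi)(0)\quad\text{in }H_0,
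\text{ for all }\phi\in\T .
\end{equation}
It is \emph{minimal} if the vectors $(\Gamma g(\Omega))^\dagger v$, with
$g\in C_c(\R)$ and $v\in H_0$, span a dense subspace of $H_1$. Two triplets are
\emph{isomorphic} if there is a unitary $W:H_1\to H_1'$ with $W\Omega=\Omega'W$
and $\Gamma=\Gamma'W$.
\end{definition}

\subsection{The duality identity}\label{s:dual}

The signal of $w\in\D(\Omega)$ is the continuous function $y_w(t)=\Gamma U_tw$.

\begin{proposition}\label{p:dual}
For every triplet there is a unique linear map $J:\T\to H_1$ with
\begin{equation}\label{dual}
\langle J\phi,w\rangle=\int\big(\phi(t),y_w(t)\big)\,dt,\qquad w\in\D(\Omega).
\end{equation}
It satisfies $U_tJ\phi=J[\phi(\cdot+t)]$ and $J\phi\in\D(\Omega)$. Moreover,
\begin{enumerate}
\item[(a)] the triplet represents $a_e$ if and only if
$\langle J\psi,J\phi\rangle=Q(\psi,\phi)$ for all $\psi,\phi\in\T$;
\item[(b)] the triplet is minimal if and only if $J\T$ is dense in $H_1$.
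\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the bounded operator $\Gamma(I+\ii\Omega)^{-1}$. Then
$y_w=(1-\partial_t)BU_tw$, so the integral in \eqref{dual} equals
$\int(\phi+\phi',BU_tw)\,dt$. By the Riesz lemma $J\phi$ exists, is unique, and
satisfies $\|J\phi\|\le\|B\|\,\|\phi+\phi'\|_{L^1}$. A change of variable in
\eqref{dual} gives $U_tJ\phi=J[\phi(\cdot+t)]$. By the bound just found, this is
differentiable in $t$. Hence $J\phi\in\D(\Omega)$ and $\Omega J\phi=\ii J\phi'$.

(a) The vector $w=(\Gamma\Phi_R^2)^\dagger v$ has signal $a_R(t)v$. Inserting it
in \eqref{dual}, with $v\in H_0$ arbitrary, we get
\[
\Gamma\Phi_R^2J\phi=\int a_R(t)^\dagger\phi(t)\,dt=(a_R*\phi)(0).
\]
The left side tends to $\Gamma J\phi$, because $\Phi_R^2J\phi\to J\phi$ in the
graph norm. So \eqref{rep} says that $\Gamma J\phi=(a_e*\phi)(0)$ for all
$\phi$, or, on translating $\phi$, that
\begin{equation}\label{signal}
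y_{J\phi}=a_e*\phi\quad\text{for all }\phi\in\T .
\end{equation}
Both sides are continuous, and their integrals against $\psi\in\T$ are
$\langle J\psi,J\phi\rangle$ and $Q(\psi,\phi)$.

(b) Since $J\T$ is invariant under the group $U_t$, its orthogonal complement
reduces $\Omega$. Hence $w\perp J\T$ if and only if $g(\Omega)w\perp J\T$ for all
$g\in C_c(\R)$. By \eqref{dual} this means that $\Gamma U_tg(\Omega)w=0$ for all
$t$ and $g$. The factor $U_t$ can be absorbed in $g$, so this holds exactly when
$w$ is orthogonal to every $(\Gamma g(\Omega))^\dagger v$.
\end{proof}

\section{Criterion for a conservative extension}

\subsection{Representation of the friction kernel}

Apart from basic Hilbert space theory and the functional calculus, we need two
classical facts. The first is \cite[Theorems VIII.7 and VIII.8]{RS}:

\begin{theorem}[Stone]
A strongly continuous unitary group has the form $U_t=e^{-\ii t\Omega}$ with a
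unique self-adjoint $\Omega$. A vector $w$ lies in $\D(\Omega)$ exactly when
$U_tw$ is differentiable at $t=0$, and the derivative is then $-\ii\Omega w$.
\end{theorem}

The second is the fundamental theorem of calculus. If $y$ and its distributional
derivative lie in $L^2_{\rm loc}(\R;H_0)$, then $y$ has a continuous
representative, and $y(0)=y(s)-\int_0^sy'$. Averaging over $0<s<1$ gives
\begin{equation}\label{trace}
\|y(0)\|\le\|y\|_{L^2(0,1)}+\|y'\|_{L^2(0,1)} .
\end{equation}

We can now state the main theorem, which is proved in Section \ref{s:main}.

\begin{theorem}[Figotin--Schenker]\label{t:main}
Let $a_e$ satisfy Condition \ref{c:kernel}.
\begin{enumerate}
\item[(i)] Some triplet represents $a_e$ if and only if \eqref{pdc} holds. The
triplet can then be chosen minimal.
\item[(ii)] Any two minimal triplets representing $a_e$ are isomorphic.
\item[(iii)] In any triplet representing $a_e$, the coupling $\Gamma$ is bounded
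if and only if $\alpha_\infty=0$. In that case, for each $v\in H_0$,
\begin{equation}\label{bochner}
\alpha_e(t)v=\Gamma e^{-\ii t\Omega}\Gamma^\dagger v
\end{equation}
for almost every $t$, and hence wherever $\alpha_e$ is weakly continuous.
\end{enumerate}
\end{theorem}

\begin{remark}
For the kernel \eqref{ae} with $\alpha_\infty=0$, formula \eqref{bochner} holds
for all $t\neq0$. Letting $t\downarrow0$ shows that it holds at $t=0$ as well.
\end{remark}

\begin{remark}
Unbounded $\alpha$ do occur when $\alpha_\infty\ne0$. If $H_0=\mathbb C$ and
$\alpha_\infty=1$, every continuous $\alpha$ with $\int_0^\infty|\alpha|\le1$
satisfies \eqref{pdc}, by Young's inequality.
\end{remark}

\subsection{The extended system}

For bounded $\Gamma$, Theorem \ref{t:main} gives the extension \eqref{closed}
directly. In general we follow \cite[Section 2.2]{FS} and read \eqref{closed} as
\begin{equation}\label{ext}
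\begin{bmatrix}m\partial_tv\\ \partial_tw\end{bmatrix}
=-\ii\A\begin{bmatrix}v\\w\end{bmatrix}+\begin{bmatrix}f\\0\end{bmatrix},
\qquad
\A\begin{bmatrix}v\\w\end{bmatrix}=\lim_{R\to\infty}
\begin{bmatrix}Av+\Gamma\Phi_Rw\\(\Gamma\Phi_R)^\dagger v+\Omega\Phi_Rw\end{bmatrix}.
\end{equation}
The domain of $\A$ consists of the pairs with $v\in\D(A)$ for which the limit
exists. The next statement is not used in the proof of Theorem \ref{t:main}. We
prove it in Section \ref{s:ext}, so that the passage from the kernel to the
dynamics is also self-contained. A function \emph{starts from rest} if it
vanishes for all sufficiently negative $t$.

\begin{theorem}\label{t:ext}
Let the kernel \eqref{ae} satisfy \eqref{pdc}, and let $\{H_1,\Omega,\Gamma\}$ be
its minimal triplet. Then $\A$ is self-adjoint in $H_0\oplus H_1$. A function
$v\in C^1(\R;H_0)$ with values in $\D(A)$, starting from rest, solves
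\eqref{open} if and only if it is the first component of a $C^1$ solution of
\eqref{ext} starting from rest.
\end{theorem}

\section{Scheme of the construction}

Here we summarize the hidden system that the proofs in Section 6 produce. The
space $H_1$ is a space of locally square integrable $H_0$-valued functions
$w(s)$. It is the completion of the set of functions $a_e*\phi$,
$\phi\in L^2_c$, in the norm $Q(\phi,\phi)^{1/2}$. The operators are the same for
every kernel:
\[
\Omega w=\ii\partial_sw,\qquad\Gamma w=w(0),\qquad w\in\D(\Omega).
\]
Along a motion starting from rest the hidden state is
\begin{equation}\label{state}
w(t,\cdot)=-\ii\,a_e*h_t,\qquad
h_t(s)=\begin{cases}v(t+s),&s<0,\\0,&s>0.\end{cases}
\end{equation}
Its energy $\frac12Q(h_t,h_t)$ is the energy lost to friction up to time $t$.
Instantaneous friction makes $w$ jump at $s=0$, and the limit in \eqref{ext}
selects the mean of the two one-sided values. The extended system is thus
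\begin{equation}\label{transport}
\begin{aligned}
m\partial_tv(t)&=-\ii Av(t)-\tfrac{\ii}{2}\big[w(t,+0)+w(t,-0)\big]+f(t),\\
\partial_tw(t,s)&=\partial_sw(t,s)-\ii a_e(s)v(t).
\end{aligned}
\end{equation}

\section{Examples of hidden systems}

In both examples $H_0=\mathbb C$.

\subsection{Purely instantaneous friction}

For the damped oscillator, $a_e=2\gamma\delta$ with $\gamma>0$. Then
$H_1=L^2(\R)$, with $\|w\|^2=(2\gamma)^{-1}\int|w|^2$, and evaluation at zero is
unbounded. By \eqref{state}, $w(t,s)=-2\ii\gamma v(t+s)$ for $s<0$ and $w(t,s)=0$
for $s>0$. The coupling term in \eqref{transport} is therefore $-\gamma v(t)$.
The energy leaves as an outgoing wave, as in Lamb's model of a mass attached to
a string \cite{Lamb}.

\subsection{Exponential memory}

Let $a_e(t)=e^{-|t|}$. If $w=a_e*\phi$, then $w-w''=2\phi$, so
$\|w\|^2=\frac12\int(|w|^2+|w'|^2)$. Thus $H_1$ is the Sobolev space
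$W^{1,2}(\R)$. Evaluation at zero is now bounded, in agreement with Theorem
\ref{t:main}(iii).

\section{Proofs of the representation and extension theorems}

\subsection{The representation theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{local} and mollification, non-negativity of $Q$ on $\T$, on
$C_c(\R;H_0)$ and on $L^2_c$ are equivalent.

\emph{Necessity.} If a triplet represents $a_e$, then
$Q(\phi,\phi)=\|J\phi\|^2\ge0$ on $\T$, by Proposition \ref{p:dual}(a).

\emph{Existence.} Suppose that $Q$ is non-negative, and hence Hermitian. Let
$H_1$ be the completion of $L^2_c$ with respect to $Q$, modulo null vectors, and
let $j:L^2_c\to H_1$ be the natural map. Translations preserve $Q$, so
$U_tj\phi=j[\phi(\cdot+t)]$ defines a unitary group. By \eqref{local}, this group
is strongly continuous and $j\T$ is dense. Write $U_t=e^{-\ii t\Omega}$ by Stone's
theorem.

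By \eqref{local} and the Riesz lemma on each bounded interval, every $w\in H_1$
determines a unique $\tilde w\in L^2_{\rm loc}(\R;H_0)$ with
\begin{equation}\label{tilde}
\langle j\phi,w\rangle=\int\big(\phi(t),\tilde w(t)\big)\,dt\quad(\phi\in L^2_c),
\qquad\|\tilde w\|_{L^2(s,s+1)}\le c_1\|w\|\quad(s\in\R).
\end{equation}
The function determined by $U_tw$ is $\tilde w(\cdot+t)$. So for $w\in\D(\Omega)$
the difference quotients of $\tilde w$ converge in $L^2_{\rm loc}$, and
$\tilde w'=-\ii\widetilde{\Omega w}$. Thus $\tilde w$ is continuous, and we may
put
\[
\Gamma w=\tilde w(0).
\]
By \eqref{trace}, $\|\Gamma w\|\le c_1(\|w\|+\|\Omega w\|)$, so we have a
triplet. Its signals are $y_w(t)=\Gamma U_tw=\tilde w(t)$. Comparing
\eqref{tilde} with \eqref{dual}, we see that $J=j$ on $\T$. By Proposition
\ref{p:dual} the triplet represents $a_e$ and is minimal.

\emph{Uniqueness.} Take two minimal triplets representing $a_e$. By Proposition
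\ref{p:dual}, the rule $WJ\phi=J'\phi$ defines a unitary map with $WU_t=U_t'W$.
Hence $W\Omega=\Omega'W$. By \eqref{dual}, $w\in\D(\Omega)$ and $Ww$ have the same
signal. At $t=0$ this gives $\Gamma=\Gamma'W$.

\emph{Boundedness.} Take any triplet representing $a_e$, and suppose that
$\alpha_\infty=0$. Let $\phi_n=\rho_nv$, where $v\in H_0$ and $\rho_n$ is a smooth
probability density supported in $[0,1/n]$. Then
$\|J\phi_n\|^2=Q(\phi_n,\phi_n)\le\sup_{|t|\le1}\|\alpha_e(t)\|\,\|v\|^2
=c_1^2\|v\|^2$. By \eqref{dual},
\[
|(v,\Gamma w)|=\lim_{n\to\infty}|\langle J\phi_n,w\rangle|\le c_1\|v\|\,\|w\|,
\qquad w\in\D(\Omega),
\]
so $\Gamma$ is bounded. Conversely, let $\Gamma$ be bounded, and extend it to
$H_1$. Then $a_R(t)\to\Gamma U_t\Gamma^\dagger$ strongly and boundedly, so
\eqref{rep} gives $2\alpha_\infty v\,\delta(t)=\Gamma U_t\Gamma^\dagger
v-\alpha_e(t)v$ as distributions. The right side is a locally integrable
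function, so both sides vanish.
\end{proof}

\subsection{The extension theorem}\label{s:ext}

We use the triplet just constructed. By \eqref{Q} and \eqref{tilde},
$\widetilde{j\phi}=a_e*\phi$ for every $\phi\in L^2_c$. The substitution
$u=w+S^\dagger v$ below is taken from \cite[Section 2.2]{FS}. Factorizations
like \eqref{factor} are used for other singular couplings in \cite{LS}.

\begin{proof}[Proof of Theorem \ref{t:ext}]
\emph{The coupling at a jump.} We claim that if $\tilde w$ is continuous apart
from a possible jump at $0$, then
\begin{equation}\label{mean}
\lim_{R\to\infty}\Gamma\Phi_Rw=\tfrac12\big[\tilde w(+0)+\tilde w(-0)\big].
\end{equation}
Let $p(t)=\pi^{-1}\int_0^\infty e^{-|t|\cosh\theta}\,d\theta$. Then
\[
\int p(t)e^{-\ii t\lambda}\,dt
=\frac2\pi\int_0^\infty\frac{\cosh\theta\,d\theta}{\cosh^2\theta+\lambda^2}
=(1+\lambda^2)^{-1/2}.
\]
So $p$ is an even, square integrable probability density, and
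$\Phi_R=\int Rp(Rt)U_t\,dt$. Also $p(t)\le p(1)e^{1-|t|}$ for $|t|\ge1$. For
$w\in\D(\Omega)$ we obtain
\[
\Gamma\Phi_Rw=\int Rp(Rt)\tilde w(t)\,dt .
\]
By the bound in \eqref{tilde}, this formula extends by continuity to all
$w\in H_1$, and the region $|t|>1$ contributes $O(Re^{-R})$. Since $p$ is even,
\eqref{mean} follows by dominated convergence.

\emph{Self-adjointness.} Let $S=\Gamma(\Omega+\ii)^{-1}$, let $v\in H_0$, and put
$k=\widetilde{S^\dagger v}$. For $\phi\in\T$ we have
$\langle(\Omega+\ii)J\phi,S^\dagger v\rangle=(\Gamma J\phi,v)$. In view of
$\Omega J\phi=\ii J\phi'$, \eqref{signal} and \eqref{ae}, this says that
$\ii(k'-k)=a_ev$ as distributions. Hence $k$ is continuous apart from a possible
jump at $0$, and $\Gamma\Phi_RS^\dagger v$ converges by \eqref{mean}. Since
$\Gamma\Phi_R=S\Omega\Phi_R+\ii S\Phi_R$, the bounded self-adjoint operators
$S\Omega\Phi_RS^\dagger$ converge strongly. Their limit $K$ is bounded and
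self-adjoint.

Put $u=w+S^\dagger v$. The two entries under the limit in \eqref{ext} are
\[
Av+S\Omega\Phi_Ru-S\Omega\Phi_RS^\dagger v+\ii S\Phi_Rw
\qquad\text{and}\qquad \Omega\Phi_Ru-\ii\Phi_RS^\dagger v .
\]
By the spectral theorem the second converges exactly when $u\in\D(\Omega)$, and
then so does the first. Thus, with equality of domains,
\begin{equation}\label{factor}
\A=L^\dagger\begin{bmatrix}A&0\\0&\Omega\end{bmatrix}L
+\begin{bmatrix}-K&\ii S\\-\ii S^\dagger&0\end{bmatrix},\qquad
L=\begin{bmatrix}I&0\\S^\dagger&I\end{bmatrix}.
\end{equation}
The first term is self-adjoint because $L$ and $L^{-1}$ are bounded. The second
is bounded and self-adjoint. So $\A$ is self-adjoint.

\emph{Elimination of $w$.} Let $v$ and $w$ be $C^1$ and start from rest. The
second equation in \eqref{ext} requires $u\in\D(\Omega)$ and
$\ii\partial_tw=\Omega u-\ii S^\dagger v$. As $\Omega$ is self-adjoint, this is
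equivalent to
\[
\langle x,\ii\partial_tw\rangle=\langle\Omega x,w\rangle+(\Gamma x,v)
\quad\text{for all }x\in\D(\Omega).
\]
Replacing $x$ by $U_tx$ turns this into
$\partial_t\langle U_tx,w(t)\rangle=-\ii(\tilde x(t),v(t))$. Integrating and
using \eqref{tilde}, we find that the second equation is equivalent to
\[
w(t)=-\ii U_tj[\mathbf 1_{(-\infty,t)}v]=-\ii\,jh_t,
\]
with $h_t$ as in \eqref{state}. By \eqref{local}, this $w$ is indeed $C^1$
whenever $v$ is. The function determined by $w(t)$ is
$-\ii(2\alpha_\infty h_t+\alpha_e*h_t)$, and $\alpha_e*h_t$ is continuous. So
\eqref{mean} gives
\[
-\ii\lim_{R\to\infty}\Gamma\Phi_Rw(t)
=-\alpha_\infty v(t)-\int_0^\infty\alpha(\tau)v(t-\tau)\,d\tau .
\]
For this $w$, the first equation in \eqref{ext} is therefore exactly
\eqref{open}.
\end{proof}

\end{document}
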